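\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\logDR}{logDR}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfa}{\mathbf a}
\newcommand{\HH}{\mathrm H}
\newcommand{\aj}{\mathsf{aj}}
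\newcommand{\sft}{\mathsf t}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\trop}{\mathrm{trop}}

\title[Leaky descendants via the Jacobian]{Leaky double Hurwitz descendants via the universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri, Markwig and Schmitt showed that $k$-leaky double Hurwitz descendants are given by a tropical graph sum and are piecewise polynomial. We give a simpler proof. The branch class is pushed forward to the universal Jacobian before it meets the zero section, and the graph sum then reduces to a determinant of lattices. Piecewise polynomiality follows from one identity between geometric series. We also check that the leading terms do not cancel, and recover the classification of the vanishing invariants in genus zero by a single induction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

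This paper gives a short route from the definition of $k$-leaky double Hurwitz descendants to their piecewise polynomiality. The route includes the correspondence with tropical covers on which that property rests.

\subsection{Double ramification cycles and leaky descendants}
Let $2g-2+n>0$, and let $\bfx\in\ZZ^n$ have sum $|\bfx|=k(2g-2+n)$ with $k\in\ZZ$. On a pointed curve of genus $g$ put
\[
L_\bfx=(\omega_C^{\log})^{\otimes k}\Big(-\sum_i x_ip_i\Big).
\]
The double ramification cycle $\DR_g(\bfx)$ is a class of dimension $2g-3+n$ on $\Mbar_{g,n}$ which extends the condition that $L_\bfx$ be trivial. It lifts to a class $\logDR_g(\bfx)$ on a log blowup of $\Mbar_{g,n}$ \cite{Hol,MW}. A suitable blowup has a map $\sft$ to the stack $\Ex$ of chains of rational curves. Let $T_c\subset\Ex$ be the codimension $c$ locus of chains with at least $c$ nodes.

For $\bfe\in\ZZ_{\geq0}^n$ with $c:=2g-3+n-|\bfe|\geq0$, Cavalieri, Markwig and Schmitt \cite{CMS} define the \emph{$k$-leaky double Hurwitz descendant}
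\begin{equation}\label{eq:def}
\HH_g(\bfx,\bfe)=\int\logDR_g(\bfx)\cdot\sft^*[T_c]\cdot\psi^\bfe,
\qquad \psi^\bfe=\psi_1^{e_1}\cdots\psi_n^{e_n}.
\end{equation}
Double Hurwitz numbers are the case $k=0$, $\bfe=\mathbf 0$.

\subsection{Results}
We first compute \eqref{eq:def} by the graph sum recalled in Definition \ref{def:count}.

\begin{theorem}[Correspondence, {\cite[Theorem 1.2]{CMS}}]\label{thm:corr}
We have $\HH_g(\bfx,\bfe)=\HH_g^\trop(\bfx,\bfe)$.
\end{theorem}

Now let $\bfx$, and with it $k$, vary. Write $x_I=\sum_{i\in I}x_i$. A \emph{cell} is a maximal set of vectors $\bfx$ on which each of the linear forms
\begin{equation}\label{eq:walls}
x_I-jk,\qquad I\subset\{1,\dots,n\},\quad 0\leq j\leq 2g-2+n,
\end{equation}
has a constant sign $+$, $0$ or $-$. The main theorem is the following.

\begin{theorem}[Piecewise polynomiality, {\cite[Theorems 1.3 and 5.1]{CMS}}]\label{thm:main}
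Put $d=2g+c=4g-3+n-|\bfe|$.
\begin{enumerate}
\item[(a)] On each cell, $\HH_g(\bfx,\bfe)$ is a polynomial in $(\bfx,k)$ of degree at most $d$.
\item[(b)] Fix $k$ and let $n\geq2$. If a cell meets the hyperplane $|\bfx|=k(2g-2+n)$ in a Zariski dense set, then its polynomial has degree exactly $d$ on that hyperplane.
\end{enumerate}
\end{theorem}

The hypothesis in (b) says precisely that the values for this $k$ determine the polynomial, so that it has a well-defined degree. The degree count in \cite{CMS} gives the bound in (a) and does not discuss cancellation between graphs. We add (b) so that the word ``degree'' can be taken literally.

The graph sum also decides which invariants vanish in genus zero.

\begin{theorem}[Positivity, {\cite[Theorem 1.6]{CMS}}]\label{thm:pos}
Let $g=0$ and $k\neq0$, and put $m_i=2x_i/k$. If $m_i-e_i$ is a positive integer for every $i$, then $\HH_0(\bfx,\bfe)=0$. Otherwise $\HH_0(\bfx,\bfe)>0$.
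\end{theorem}

The criterion in \cite{CMS} asks that $k$ be even, that the $m_i$ be positive integers, and that $\sum_Ie_i<\sum_Im_i-|I|+1$ for all $I$. This is the same condition. The inequalities for singletons imply the others, and $\sum m_i=2n-4$ forces some $m_i$ to equal $1$, so that $k$ is even.

\subsection{Current landscape and comparison of proofs}
Leaky Hurwitz numbers without descendants, together with their graph sum and piecewise polynomiality, are due to Cavalieri, Markwig and Ranganathan \cite{CMR}. Variants with completed cycles were later treated with the infinite wedge \cite{AKL} and with the tropical method of \cite{CJM} in \cite{HK}. Our proofs differ from those of \cite{CMS} as follows.
\begin{itemize}
\item \emph{Correspondence.} The proof in \cite{CMS} restricts $\logDR_g(\bfx)$ to its boundary strata and invokes a formula for their pushforwards. The work lies in that formula, since the double ramification locus can be non-reduced and of excess dimension. Related splitting formulas are proved in \cite{Spe25} by gluing pierced log curves. We never split a virtual class. We prove an identity of ordinary cycles on the Jacobian, which can be checked at generic points, and intersect with the zero section last. This builds on the description of $\DR_g(\bfx)$ through the closure of the Abel--Jacobi section \cite{Hol}, \cite[Section 3.2]{BHPSS}. The dimension count that discards strata is as in \cite{CM,CMS}.
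\item \emph{Polynomiality.} Following \cite{CJM}, the papers \cite{CMR,CMS} sum over lattice points in the chambers of a moving hyperplane arrangement. This requires the boundedness of the chambers and the theory of such lattice sums. We replace both by identity \eqref{eq:three}. That identity is the Postnikov--Stanley reduction for flows, or the relation of M\'esz\'aros's subdivision algebra \cite{Mes,MM}. We solve it for a different term than usual, as in partial fraction methods for partition functions \cite{DP}.
\item \emph{Positivity.} The vanishing argument is that of \cite[Proposition 6.9]{CMS}, and ends are also fused in \cite[Section 6]{CMS}. The new point is to leave one offending end untouched. This replaces the caterpillar covers and the case analysis by one induction.
\end{itemize}
We take only definitions from \cite{CMS}, and do not revisit its wall-crossing formula or its recursion. Apart from standard toric geometry and intersection theory, Theorems \ref{thm:corr} and \ref{thm:pos} use no outside result. Theorem \ref{thm:main}(a) uses one, which \cite{CMS} needs at the same place.
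\begin{itemize}
\item[(P)] For fixed $g,n$ and varying $k$, the class $\DR_g(\bfx)$ is a polynomial in $\bfx$ of degree at most $2g$ \cite{Pix}. (See \cite{Spe24} for another proof of polynomiality.)
\end{itemize}
Part (b) uses two more, stated in Section \ref{sec:degree}. Nothing else depends on that subsection.

\section{Background}

We work over $\mathbb C$, with rational Chow groups.

\subsection{Leaky covers}
Let $\Gamma$ be a stable graph of genus $g$ with $n$ ends, vertex set $V$ and set of bounded edges $E$. A vertex $v$ has a genus $g(v)$, a valence $n(v)$ and a set of ends $I_v$. Put $\chi(v)=2g(v)-2+n(v)$.

\begin{definition}
A \emph{leaky cover} $\pi=(\Gamma,\lambda,w)$ consists of such a graph, a surjective level function $\lambda\colon V\to\{0,\dots,r\}$, and integer weights $w_f\geq0$ for $f\in E$. The weight $w_f$ is zero exactly when both endpoints of $f$ have the same level. Edges are oriented towards the higher level, and arbitrarily if $w_f=0$. The vector $\bfx(v)$ lists $x_i$ for $i\in I_v$, then $w_f$ for the incoming edges and $-w_f$ for the outgoing edges. We require the \emph{leaky condition}
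\begin{equation}\label{eq:leaky}
|\bfx(v)|=k\chi(v)\qquad\text{for all }v.
\end{equation}
The cover is \emph{simple} if $\lambda$ is bijective and all weights are positive. Let $\mathcal L_c$ be the set of isomorphism classes of simple covers with $c+1$ vertices.
\end{definition}

Summing \eqref{eq:leaky} over the levels $0,\dots,j$ fixes the total weight leaving these levels. So there are finitely many covers, and their weights are bounded linearly in $\bfx$.

\begin{definition}[\cite{CMS}]\label{def:count}
The tropical count is
\begin{gather*}
\HH^\trop_g(\bfx,\bfe)=\sum_{\pi\in\mathcal L_c}\frac{\prod_fw_f}{|\Aut\pi|}\prod_v\mult_v,\\
\mult_v=\int_{\Mbar_{g(v),n(v)}}\DR_{g(v)}(\bfx(v))\prod_{i\in I_v}\psi_i^{e_i}.
\end{gather*}
\end{definition}

For dimension reasons a cover contributes only if it satisfies the \emph{Psi-conditions}
\begin{equation}\label{eq:psi}
\sum_{i\in I_v}e_i=\chi(v)-1\qquad\text{for all }v.
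\end{equation}
The elements of $\mathcal L_c$ satisfying \eqref{eq:psi} are the covers of a fixed line graph with $c+1$ vertices that are counted in \cite{CMS}.

\subsection{The maps to expansions and to the Jacobian}\label{sec:charts}
We write out the objects in \eqref{eq:def} in toric charts, following \cite{Hol,MW,CMR}.

For a cover $\pi$, let $\sigma_\pi\subset\RR_{\geq0}^E$ be the cone of edge lengths $\ell$ for which there are heights $0=\alpha_0\leq\dots\leq\alpha_r$ with
\begin{equation}\label{eq:cone}
w_f\ell_f=\alpha_{\lambda(v')}-\alpha_{\lambda(v)}\qquad\text{for each edge }f\colon v\to v'.
\end{equation}
As $\Gamma$ is connected, the $\alpha_j$ are integral linear functions of $\ell$. The gaps $\alpha_j-\alpha_{j-1}$ and the lengths of the edges of weight zero identify $\sigma_\pi$ with a real orthant. These cones define a separated, birational, toroidal morphism $\cR\to\Mbar_{g,n}$, which need not be proper.

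Concretely, take an \'etale chart $U$ around a curve with dual graph $\Gamma$. The node $f\colon v\to v'$ has an equation $z_fz_f'=s_f$, where $z_f$ is the coordinate on the branch of $v$. The $s_f$ give a smooth map $U\to\Aff^E$. Over $U$, the stack $\cR$ is the pullback of the toric variety whose fan consists of the cones $\sigma_\pi$ for covers on $\Gamma$ and its contractions. Write $X_\pi$ for the affine chart of $\sigma_\pi$. Its closed orbit $O_\pi$ is the torus with cocharacter lattice $\ZZ^E/N_\pi$, where $N_\pi=\ZZ^E\cap\operatorname{span}\sigma_\pi$.

Choose Laurent monomials $\beta_j$ in the $s_f$ whose exponents restrict to $\alpha_j$ on $\sigma_\pi$, and put $\beta_v=\beta_{\lambda(v)}$. They describe two maps on the chart $X_\pi$.

\smallskip
\emph{The map $\sft\colon\cR\to\Ex$.} The smoothing parameters of a chain with $r$ nodes give a smooth chart $\Aff^r\to\Ex$, in which $T_c$ is the reduced locus where at least $c$ coordinates vanish. In this chart
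\[
\sft=(\beta_1/\beta_0,\dots,\beta_r/\beta_{r-1}).
\]

\emph{The map $\aj\colon\cR\to\cJ$.} Here $\cJ\to\Mbar_{g,n}$ is the smooth separated group scheme of line bundles of multidegree zero. By \eqref{eq:cone}, the monomial
\begin{equation}\label{eq:unit}
u_f=s_f^{w_f}\,\beta_v/\beta_{v'}
\end{equation}
is a unit on $X_\pi$. Hence the universal curve carries a Cartier divisor $D$ with equation $\beta_v$ near smooth points of the component $C_v$, and with equation
\begin{equation}\label{eq:node}
\beta_v\,z_f^{w_f}=u_f\,\beta_{v'}\,(z_f')^{-w_f}
\end{equation}
near the node $f$. The bundle $L_\bfx(D)$ restricts to $L_{\bfx(v)}$ on the normalized component $C_v$, so it has multidegree zero by \eqref{eq:leaky}. It defines the extension $\aj$ of the Abel--Jacobi section $C\mapsto L_\bfx$ over $\cM_{g,n}$.

\smallskip
The next fact is known \cite{Hol,MW}. We include its short proof.

\begin{lemma}\label{lem:proper}
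The map $\aj$ is proper.
\end{lemma}

\begin{proof}
It is separated and of finite type, and $\cM_{g,n}$ is dense in $\cR$. So consider a stable curve over a complete discrete valuation ring with uniformizer $\varpi$. Suppose that its generic fibre is smooth, and that $L_\bfx$ on that fibre has an extension of multidegree zero. We must lift the family to $\cR$.

The extension is $L_\bfx(D)$ for a Cartier divisor $D$ supported on the special fibre. Let $\alpha(v)$ be its multiplicity along $C_v$. At a node $zz'=s$ between $v$ and $v'$, an equation of $D$ is invertible off the special fibre. It is therefore a unit times $\varpi^{\alpha(v)}z^w$ with $w\in\ZZ$, and $\alpha(v')-\alpha(v)=w\ord(s)$. Order the vertices by $\alpha$ and take the numbers $|w|$ as weights. Multidegree zero is then condition \eqref{eq:leaky}, so we obtain a cover $\pi$ with $(\ord s_f)_f\in\sigma_\pi$. Hence the family lifts to $X_\pi$.
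\end{proof}

Let $0\colon\Mbar_{g,n}\to\cJ$ be the zero section and $q\colon\aj^{-1}(0)\to\Mbar_{g,n}$ the projection. Every sufficiently fine log blowup of $\Mbar_{g,n}$ has an open part $\widehat\cR$ that is proper and birational over $\cR$. By definition, $\logDR_g(\bfx)$ is the class of the refined Gysin pullback $0^![\widehat\cR]$, and on $\widehat\cR$ the map to $\Ex$ is the one above. By the projection formula, \eqref{eq:def} therefore reads
\begin{equation}\label{eq:def2}
\HH_g(\bfx,\bfe)=\int_{\Mbar_{g,n}}\psi^\bfe\cdot q_*\big(\sft^*[T_c]\cap0^![\cR]\big).
\end{equation}
Gysin maps commute with proper pushforward \cite[Theorem 6.2]{Ful}. So if $A_\bfx\subset\cJ$ is the closure of the Abel--Jacobi section, then
\begin{equation}\label{eq:DR}
\DR_g(\bfx)=q_*0^![\cR]=0^!\aj_*[\cR]=0^![A_\bfx].
\end{equation}

\section{The correspondence theorem}

For a stable graph $\Gamma$, let $\xi\colon\prod_v\Mbar_{g(v),n(v)}\to\Mbar_{g,n}$ be the gluing map and $\cJ_v$ the Jacobian over the factor $v$. We have maps
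\[
\prod_v\cJ_v\xleftarrow{\ \rho\ }\xi^*\cJ\xrightarrow{\ \xi'\ }\cJ.
\]
The map $\xi'$ is finite. The map $\rho$ forgets how a line bundle is glued at the nodes in $E$. It is a torsor under the torus $H^1(\Gamma,\Gm)=\Gm^E/\Gm^V$ of gluing constants modulo rescaling on the components.

\begin{proposition}\label{prop:cycle}
The map $\sft$ is flat, and there is an equality of cycles on $\cJ$
\begin{equation}\label{eq:cycle}
\aj_*[\sft^{-1}T_c]=\sum_{\pi\in\mathcal L_c}\frac{\prod_fw_f}{|\Aut\pi|}\;\xi'_*\,\rho^*\Big[\prod_vA_{\bfx(v)}\Big].
\end{equation}
\end{proposition}

\begin{proof}
On cones, $X_\pi\to\Aff^r$ is a coordinate projection of orthants. So it has equidimensional fibres, and it is flat because $X_\pi$ is Cohen--Macaulay. Thus $\sft^{-1}T_c$ has pure codimension $c$. It is the union of the strata $Z_\pi\subset\cR$ with $r\geq c$, and $Z_\pi$ has codimension $r+\#\{f:w_f=0\}$. Its components are therefore the closures of the $Z_\pi$ with $r=c$ and all weights positive. Fix such a cover $\pi$.

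\emph{The multiplicity.} Let $\tau\colon N_\pi\to\ZZ^c$ record the gaps. Transversally to $Z_\pi$, the map $\sft$ is the finite flat toric map given by $\tau$. It has degree $|\det\tau|$ and a single point over the origin. So $Z_\pi$ has multiplicity $|\det\tau|$ in $[\sft^{-1}T_c]$.

\emph{The image.} Put $\cM_\Gamma=\prod_v\cM_{g(v),n(v)}$. The stratum of $\Gamma$ in $\Mbar_{g,n}$ is $[\cM_\Gamma/\Aut\Gamma]$, and $\Aut\pi\subset\Aut\Gamma$ is the stabilizer of $(\lambda,w)$. Hence $Z_\pi=[Y_\pi/\Aut\pi]$ for an $O_\pi$-torsor $Y_\pi\to\cM_\Gamma$. Since $L_\bfx(D)$ restricts to $L_{\bfx(v)}$ on $C_v$, the map $\aj$ lifts to a map
\[
\phi\colon Y_\pi\longrightarrow\rho^{-1}\Big(\prod_vA_{\bfx(v)}\Big).
\]
Its target is integral, being a torus torsor over an integral stack. Over a point of $\cM_\Gamma$ only the gluing of the line bundle varies, and by \eqref{eq:node} the gluing constants are the $u_f$. The factors $\beta_v/\beta_{v'}$ in \eqref{eq:unit} only rescale the components. So on each fibre $\phi$ is, up to translation, the homomorphism $O_\pi\to H^1(\Gamma,\Gm)$ induced by $(s_f)\mapsto(s_f^{w_f})$.

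If $\pi$ is not simple, then $|V|>c+1$, and $\dim O_\pi=|E|-c$ exceeds $h^1(\Gamma)=|E|-|V|+1$. So $\phi$ has fibres of positive dimension, and $\aj_*[\overline Z_\pi]=0$.

If $\pi$ is simple, the gaps identify $\ZZ^V/\ZZ$ with $\ZZ^c$, and \eqref{eq:cone} gives a map of exact sequences of lattices
\[
\begin{tikzcd}
0\arrow[r]&N_\pi\arrow[r]\arrow[d,"\tau"]&\ZZ^E\arrow[r]\arrow[d,"\operatorname{diag}(w_f)"]&\ZZ^E/N_\pi\arrow[r]\arrow[d,"\phi_*"]&0\\
0\arrow[r]&\ZZ^V/\ZZ\arrow[r]&\ZZ^E\arrow[r]&H^1(\Gamma,\ZZ)\arrow[r]&0.
\end{tikzcd}
\]
The two lattices in each column have equal rank. Taking determinants, we see that $\phi$ is an isogeny on fibres and that
\[
|\det\tau|\cdot\deg\phi=\prod_fw_f.
\]
As $Y_\pi\to Z_\pi$ has degree $|\Aut\pi|$, the cycle $|\det\tau|\cdot\aj_*[\overline Z_\pi]$ is the term of $\pi$ in \eqref{eq:cycle}.
\end{proof}

\begin{example}
Let two vertices be joined by edges of weights $w_1$ and $w_2$. Then $N_\pi$ is generated by $(w_2,w_1)/\gcd(w_1,w_2)$. The stratum has multiplicity $\operatorname{lcm}(w_1,w_2)$, and $\phi$ has degree $\gcd(w_1,w_2)$.
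\end{example}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Apply $0^!$ to \eqref{eq:cycle}. This operation commutes with proper pushforward and with the operational class $\sft^*[T_c]$, and $\sft^*[T_c]\cap[\cR]=[\sft^{-1}T_c]$ by flatness. So the left side becomes $q_*(\sft^*[T_c]\cap0^![\cR])$. On the right side $0^!\xi'_*=\xi_*0^!$. Moreover $0^!\rho^*=0^!$, because $\rho$ is smooth and carries the zero section to the zero section. Applying \eqref{eq:DR} at each vertex gives
\[
q_*\big(\sft^*[T_c]\cap0^![\cR]\big)=\sum_{\pi\in\mathcal L_c}\frac{\prod_fw_f}{|\Aut\pi|}\;\xi_*\prod_v\DR_{g(v)}(\bfx(v)).
\]
Insert this in \eqref{eq:def2}, and use that $\xi^*\psi_i$ is the class $\psi_i$ on the factor carrying the end $i$.
\end{proof}

\section{Piecewise polynomiality in any genus}

\subsection{Sums over flows}
Let $G$ be a graph without loops on the vertices $0,\dots,c$, with every edge oriented upwards. A \emph{flow} with outflow $b\in\ZZ^{c+1}$ assigns a positive integer $w_f$ to each edge, so that at each vertex $v$ the outgoing weight minus the incoming weight is $b_v$. For a set $S$ of vertices put $b(S)=\sum_{v\in S}b_v$.

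\begin{lemma}\label{lem:flow}
Let $Q$ be a polynomial in the weights. On any set of vectors $b$ where all the $b(S)$ have constant signs, the sum of $Q(w)$ over the flows with outflow $b$ is a polynomial in $b$ of degree at most $\deg Q+h^1(G)$.
\end{lemma}

\begin{proof}
By linearity we may take $Q=\prod_f\binom{w_f-1}{p_f}$. This counts the ways to write each $w_f$ as an ordered sum of $p_f+1$ positive integers. Replace each edge $f$ by $p_f+1$ parallel edges. This raises $h^1$ by $\deg Q$ and reduces us to $Q=1$.

For $u<v$ put $y_{uv}=\sum_{w\geq1}(z_u/z_v)^w$, a power series in the ratios $z_{j-1}/z_j$. The number of flows is the coefficient of $z^b$ in the product $y_G$ of the $y_{uv}$ over the edges $u\to v$ of $G$. For $u<v<t$ we have $y_{uv}y_{vt}=y_{ut}(y_{uv}+y_{vt}+1)$, according to whether the first weight is larger than, smaller than, or equal to the second. That is,
\begin{equation}\label{eq:three}
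y_{uv}\,y_{ut}=y_{uv}\,y_{vt}-y_{ut}\,y_{vt}-y_{ut}.
\end{equation}
If some vertex $u$ has edges to two different vertices $v<t$, this gives $y_G=y_{G_1}-y_{G_2}-y_{G_3}$. The graphs $G_1$ and $G_2$ have as many edges and components as $G$, and $G_3$ is a subgraph of $G$. So $h^1$ does not increase. In each $G_i$ one edge has either been deleted or had its tail raised, so the process terminates.

We may thus assume that all edges leaving any vertex $u$ are parallel. Let $p_u$ be their number, and let $S_u$ consist of $u$ and all vertices with a directed path to $u$. The graph is now a forest with multiple edges, and the edges leaving $u$ carry total weight $b(S_u)$. There is no flow unless $b(S_u)>0$ whenever $p_u>0$ and $b(S_u)=0$ whenever $p_u=0$. If these conditions hold, the number of flows is
\[
\prod_{u:\,p_u>0}\binom{b(S_u)-1}{p_u-1},
\]
a polynomial of degree $\sum_{p_u>0}(p_u-1)=h^1(G)$.
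\end{proof}

\begin{example}
For a triangle, $y_{01}y_{02}y_{12}=y_{01}y_{12}^2-y_{02}y_{12}^2-y_{02}y_{12}$. Suppose $b_0>0$ and $b_0+b_1=-b_2>0$. If $b_1\leq0$, only the first term contributes, and there are $b_0+b_1-1$ flows. If $b_1>0$, there are $(b_0+b_1-1)-(b_1-1)-1=b_0-1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Group the covers in Theorem \ref{thm:corr} by their ordered graph $G=(\Gamma,\lambda)$:
\begin{equation}\label{eq:sum}
\HH_g(\bfx,\bfe)=\sum_G\frac1{|\Aut G|}\sum_w\prod_fw_f\prod_v\mult_v.
\end{equation}
Here $G$ runs over the finitely many ordered stable graphs with $c+1$ vertices and no loops. By \eqref{eq:leaky}, $w$ runs over the flows with outflow $b_v=x_{I_v}-k\chi(v)$. Each $b(S)$ is one of the forms \eqref{eq:walls}. By (P), the summand is a polynomial in $(\bfx,w)$ of degree at most $|E|+2\sum_vg(v)$. Apply Lemma \ref{lem:flow} to the coefficient of each monomial in $\bfx$. Since $|E|=c+h^1(\Gamma)$, on each cell we get a polynomial of degree at most
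\[
|E|+2\sum_vg(v)+h^1(\Gamma)=c+2g=d.\qedhere
\]
\end{proof}

\subsection{The leading terms do not cancel}\label{sec:degree}
Vertex multiplicities can be negative, so the exact degree needs a further argument. It uses the nefness of the $\psi$-classes and two published results.
\begin{itemize}
\item[(E)] If $k=1$ and some $x_i$ is negative, then $\DR_g(\bfx)$ is the class of an effective cycle \cite[Theorem 1.1]{HS}.
\item[(B)] For $g\geq1$ and $e_1+e_2=2g-1$, the integral $\int\DR_g(a,-a)\,\psi_1^{e_1}\psi_2^{e_2}$ is $\binom{2g-1}{e_1}$ times the coefficient of $z^{2g}$ in $\sinh(az/2)/(a\sinh(z/2))$ \cite[Theorem 2 and Example 1.7]{BSSZ}.
\end{itemize}
For $\bfa\in\RR^n$ with $|\bfa|=0$, let $\Theta_g(\bfa)$ be the degree $2g$ part of the polynomial $\DR_g$, evaluated at $\bfa$. By (P), it is the limit of $N^{-2g}\DR_g(\bfx+N\bfa)$ for any $\bfx$.

\begin{lemma}\label{lem:theta}
The product of $\Theta_g(\bfa)$ with any $2g-3+n$ nef divisor classes is non-negative. If $n\geq2$ and $|\bfe|=2g-3+n$, then $\int\Theta_g(1,-1,0,\dots,0)\,\psi^\bfe>0$.
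\end{lemma}

\begin{proof}
For $g=0$ we have $\Theta_0=1$, and the integral is a multinomial coefficient. Let $g\geq1$. For integral $\bfa\neq\mathbf 0$, the first claim follows from (E) by taking the limit with $k=1$. It extends to all $\bfa$ by homogeneity and continuity.

The second claim holds for $n=2$ by (B). For $n\geq3$, choose $i<n$ with $e_i+e_n\geq1$. Let $F_j$ forget the point $j$, and let $\iota\colon\Mbar_{g,n-1}\to\Mbar_{g,n}$ be the divisor where $i$ and $n$ collide. The comparison formulas $\psi_i=F_n^*\psi_i+\iota_*1$ and $\psi_n=F_i^*\psi_n+\iota_*1$ give
\[
\psi_i^{e_i}\psi_n^{e_n}=(F_n^*\psi_i)^{e_i}(F_i^*\psi_n)^{e_n}+\iota_*\psi_i^{e_i+e_n-1}.
\]
The first term contributes non-negatively by the first claim. The second contributes positively by induction on $n$, since $\Theta_g(1,-1,0,\dots,0)$ is the pullback under $F_n$ of the same class with one zero fewer.
\end{proof}

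\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Put $K=k(2g-2+n)$ and take $\bfx$ in the cell with $|\bfx|=K$. For a proper nonempty subset $I$, the number $x_I$ lies outside the closed interval between $0$ and $K$. Otherwise $x_I$ would take only finitely many values on the cell for this $k$, contradicting density. Consider the open cone
\[
\mathcal K=\{\bfa:|\bfa|=0,\ a_Ix_I>0\text{ for all proper nonempty }I\}.
\]
It contains $\bfx-(K,0,\dots,0)$, and $\bfx+N\bfa$ stays in the cell for integral $\bfa\in\mathcal K$ and $N\in\mathbb N$. It suffices to find such an $\bfa$ for which $\HH_g(\bfx+N\bfa,\bfe)$ grows like $N^d$.

\emph{A graph.} Given $\bfa\in\mathcal K$, we build an acyclically oriented graph satisfying \eqref{eq:psi}, with ends $\bfa$ and positive real weights satisfying \eqref{eq:leaky} for $k=0$. For $\bfe=\mathbf 0$ take a trivalent tree, or a line if $n=2$. Its weights are numbers $|a_I|\neq0$. Along the first end insert $g$ pairs of parallel edges of weight $|a_1|/2$. To raise $e_i$ by one we contract edges, as in \cite[Lemma 6.4]{CMS}. Order the vertices compatibly with the orientation, let $v$ carry the end $i$, and let $v'$ be a neighbour of $v$ that is nearest to it in this order. Contract all edges between $v$ and $v'$. No longer directed path joins them, so the result is acyclic. As $\chi$ is additive, the new Psi-conditions hold. Let $G_0$ be the final graph, with a compatible order.

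\emph{A flow.} Let $\mathcal F$ be the vector space of real pairs $(\bfa,w)$ on $G_0$ satisfying \eqref{eq:leaky} for $k=0$. Every vertex $v$ has both incoming and outgoing flags. So each flag at $v$ extends to a monotone path that reaches an end without returning to $v$. Sending flow along pairs of such paths shows that the local vector $\bfa(v)$ takes every value of sum zero on $\mathcal F$. By Lemma \ref{lem:theta},
\[
\prod_v\int\Theta_{g(v)}(\bfa(v))\prod_{i\in I_v}\psi_i^{e_i}
\]
is a non-negative, nonzero polynomial on $\mathcal F$. Hence it is positive at some integral point $(\bfa,w^0)$ of the nonempty open cone $\{\bfa\in\mathcal K,\ w>0\}$.

\emph{The growth.} Evaluate \eqref{eq:sum} at $\bfx+N\bfa$. A graph with $h^1=h$ has $O(N^h)$ flows, with weights $O(N)$. Each local vector is at bounded distance from a vector of sum zero. By Lemma \ref{lem:theta}, $\mult_v$ is thus non-negative up to $O(N^{2g(v)-1})$, and each summand is non-negative up to $O(N^{d-h-1})$. So the negative summands total $O(N^{d-1})$. On $G_0$, the integer solutions of \eqref{eq:leaky} form the sum of $Nw^0$ and a fixed coset of the rank $h$ lattice $H_1(G_0,\ZZ)$. For small $\varepsilon>0$, those within $\varepsilon N$ of $Nw^0$ are flows. For large $N$ there are at least $CN^h$ of them, and each contributes at least $CN^{d-h}$, for a constant $C>0$. So the sum grows like $N^d$.
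\end{proof}

\section{Positivity and vanishing in genus zero}

In genus zero $\DR_0=1$, so under the Psi-conditions each $\mult_v$ is a positive multinomial coefficient. On a tree, \eqref{eq:leaky} determines the weights and orientations of the edges, and an oriented tree always has a compatible order. Call a stable tree \emph{admissible} if it satisfies \eqref{eq:psi} and no bounded edge has weight zero. By Theorem \ref{thm:corr}, $\HH_0(\bfx,\bfe)$ is positive if an admissible tree exists, and is zero otherwise.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Suppose that every $m_i-e_i$ is a positive integer and that an admissible tree exists. For a flag $h$ at $v$, let $m_h$ be $2/k$ times its entry in $\bfx(v)$, and put $e_h=0$ unless $h$ is an end. Conditions \eqref{eq:leaky} and \eqref{eq:psi} read $\sum_hm_h=2n(v)-4$ and $\sum_he_h=n(v)-3$. Therefore
\[
\sum_{h\text{ at }v}(m_h-e_h)=n(v)-1.
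\]
Working inwards from the ends, we see that all $m_h$ are integers. The two flags of an edge have opposite nonzero values. An oriented tree has a sink, so at some vertex all flags of bounded edges have $m_h>0$. There each of the $n(v)$ summands is at least $1$, a contradiction.

Now suppose that $m_1-e_1$, say, is not a positive integer. We construct an admissible tree by induction on $n$. If $|\bfe|=n-3$, take a single vertex. Otherwise $n\geq4$, and there are distinct $i,j\neq1$ with
\[
e_i+e_j>0\qquad\text{or}\qquad x_i+x_j\neq k.
\]
Indeed, there are at least three indices other than $1$. If no such pair existed, all of them would have $e_i=0$ and $m_i=1$. Then $m_1-e_1=n-3-|\bfe|$ would be a positive integer.

Replace $i$ and $j$ by one end $*$ with $x_*=x_i+x_j-k$ and $e_*=\max(e_i+e_j-1,0)$. The new exponents sum to at most $(n-1)-3$, and the first end is unchanged. So the new data have an admissible tree. If $e_i+e_j>0$, replace $*$ by the ends $i$ and $j$ at the same vertex. Otherwise attach to $*$ a new trivalent vertex carrying $i$ and $j$, which creates an edge of weight $|x_*|\neq0$. In both cases the resulting tree is admissible.
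\end{proof}

\end{document}
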